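\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\wt{{\rm wt}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Toric local uniformization by generating sequences]{The failure of toric local uniformization by minimal generating sequences in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $R$ is a complete equicharacteristic local domain which is dominated by a rational valuation $\nu$. Teissier proposed to uniformize $\nu$ by a toric modification whose coordinates are finitely many lifts to $R$ of the minimal generators of the associated graded ring ${\rm gr}_{\nu}(R)$. He proved that this succeeds when ${\rm gr}_{\nu}(R)$ is finitely generated, and posed the general case as a problem.

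We show in Theorem \ref{ThmA} that the answer is negative over every algebraically closed field of positive characteristic. We construct a rank 1 valuation on a hypersurface singularity such that no initial segment of any minimal generating sequence gives a toric embedded uniformization, and such that for a suitable minimal generating sequence no finite subset at all gives one. In Theorem \ref{ThmB} we obtain the same conclusions on a regular local ring, for all sufficiently large sets of generators.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field, and let $R$ be a complete Noetherian local domain with coefficient field $k$ and maximal ideal $m_R$. Let $\nu$ be a real valued valuation of the quotient field of $R$ which dominates $R$. We assume that $\nu$ is rational, which means that the residue field of its valuation ring is $k$. We write $\Phi_{\nu}$ for the value group and $\Gamma=\nu(R\setminus\{0\})$ for the semigroup of values. The graded algebra
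$$
{\rm gr}_{\nu}(R)=\bigoplus_{\gamma\in\Gamma}\{f\in R\mid \nu(f)\ge\gamma\}/\{f\in R\mid \nu(f)>\gamma\}
$$
has one dimensional homogeneous components, so it is the coordinate ring of an affine toric variety, usually of infinite embedding dimension.

Let $\gamma_0<\gamma_1<\cdots$ be the minimal generators of $\Gamma$. A {\it minimal generating sequence} is a sequence $\xi=(\xi_i)$ in $R$ with $\nu(\xi_i)=\gamma_i$ for all $i$. The initial forms of the $\xi_i$ minimally generate ${\rm gr}_{\nu}(R)$, and since $R$ is complete, finitely many of the $\xi_i$ generate $m_R$.

Suppose that $B$ is a finite set of indices such that $\xi_B=(\xi_i)_{i\in B}$ generates $m_R$. Then $\xi_B$ embeds ${\rm Spec}(R)$ in a formal affine space. On a nonsingular toric modification of this space, the center of $\nu$ lies in a chart with coordinates $y_1,\ldots,y_{|B|}$. The $y_l$ are Laurent monomials in $\xi_B$ with $\nu(y_l)\ge 0$, and each $\xi_i$ with $i\in B$ is a monomial in the $y_l$. The local ring $S$ of the strict transform of ${\rm Spec}(R)$ is the localization of $R[y_1,\ldots,y_{|B|}]$ at the center of $\nu$. We will say that $\xi_B$ {\it uniformizes} $\nu$ if $\xi_B$ generates $m_R$ and, for some toric modification, $S$ is regular and the $y_l$ which lie in $m_S$ are part of a regular system of parameters. That is, the strict transform is nonsingular and transversal to the toric boundary at the center of $\nu$.

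Goldin and Teissier \cite{GT} showed that a plane branch is resolved in this way by its minimal generating sequence. Results of the same kind are proved for quasi-ordinary hypersurfaces by Gonz\'alez P\'erez \cite{G} and for reducible curves by de Felipe, Gonz\'alez P\'erez and Mourtada \cite{FGM}. A class of singularities in positive characteristic which is suited to the method is studied by Mourtada and Schober \cite{MS}.

In \cite{T1}, Teissier made this construction the basis of a program for proving local uniformization in all characteristics. If $\Gamma$ is finitely generated, then every minimal generating sequence uniformizes $\nu$ (Corollary 7.7 of \cite{T1}, and \cite{T2}). This leads in \cite{T2} to the toric uniformization of Abhyankar valuations. When $\Gamma$ is not finitely generated, the problem posed in Section 7 of \cite{T1} is to show that a toric modification in a sufficiently large finite set of the generators uniformizes $\nu$. One may ask this for a given sequence, allowing any finite subset. One may also ask it for the initial segments $\{0,\ldots,m\}$, allowing the sequence to be chosen.

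\begin{Question}\label{Q} Suppose that $R$ and $\nu$ are as above.
\begin{enumerate}
\item[1)] Is there a minimal generating sequence which has an initial segment that uniformizes $\nu$?
\item[2)] Does every minimal generating sequence have a finite subset that uniformizes $\nu$?
\end{enumerate}
\end{Question}

We show that both answers are negative in positive characteristic, which is the case for which the program was designed. For a finite set $B$, let $\gamma(B)=\max\{\gamma_i\mid i\in B\}$. Given $\kappa\ge 1$, we will say that $B$ is {\it $\kappa$-full} if it contains every $i$ such that $\kappa\gamma_i\le\gamma(B)$. Initial segments are $\kappa$-full for all $\kappa\ge1$.

\begin{Theorem}\label{ThmA} Suppose that $k$ is an algebraically closed field of characteristic $p>0$ and $\kappa\ge 1$. Then there exist a complete local hypersurface domain $R$ over $k$ and a rational valuation $\nu$ of rank 1 dominating $R$ with the following properties.
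\begin{enumerate}
\item[1)] If $\xi$ is any minimal generating sequence and $B$ is any $\kappa$-full finite set, then $\xi_B$ does not uniformize $\nu$.
\item[2)] There is a minimal generating sequence $\xi^*$ such that $\xi^*_B$ does not uniformize $\nu$ for any finite set $B$.
\end{enumerate}
\end{Theorem}

The failure is not caused by the singularity of $R$. In a regular local ring a regular system of parameters trivially uniformizes $\nu$, but it can happen that no large set of generators does.

\begin{Theorem}\label{ThmB} Suppose that $k$ and $\kappa$ are as in Theorem \ref{ThmA}. Then there exist a power series ring $R$ over $k$, a rational valuation $\nu$ of rank 1 dominating $R$ and a constant $c$ such that 1) and 2) of Theorem \ref{ThmA} hold for the sets $B$ with $\gamma(B)\ge c$.
\end{Theorem}

These theorems concern the method, and are not an obstruction to local uniformization itself. Tevelev \cite{Te} has shown that embedded resolutions of projective varieties, when they exist, can be induced by toric morphisms after a re-embedding. In his theorem the new coordinates come from the resolution, whereas Teissier's program is to find them from the semigroup. For recent progress on the existence of resolutions in positive characteristic, see \cite{PS}. We do not decide the weaker question in which both the sequence $\xi$ and an arbitrary finite set $B$ may be chosen. Our construction says nothing in characteristic zero, and the dimension of our examples is very large.

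The obstruction which we find is in the value group. We will call a real valued valuation $\zeta$ of the quotient field of $R$ a {\it minorant} of $\nu$ if $\zeta$ dominates $R$ and $\zeta(f)\le\nu(f)$ for all $f\in R$. An element $f\in R$ is {\it stable} for $\zeta$ if $\zeta(f)=\nu(f)$. Let $\Phi_B$ be the group generated by $\{\gamma_i\mid i\in B\}$. In Section \ref{SecToric} we reduce both theorems to the following proposition.

\begin{Proposition}\label{PropMain} There exist a power series ring $R_0$ and a complete hypersurface domain $R_1$ over $k$, each with a rational valuation $\nu$ of rank 1 and a minimal generating sequence $\xi^*$, and a constant $c$, such that the following is true.

Suppose that $R$ is $R_0$ or $R_1$, $\xi$ is a minimal generating sequence and $B$ is a finite set such that $\xi_B$ generates $m_R$. Suppose that $B$ is $\kappa$-full or that $\xi=\xi^*$. If $R=R_0$, further suppose that $\gamma(B)\ge c$. Then there is no minorant $\zeta$ of $\nu$ such that $\Phi_{\zeta}\subset\Phi_B$ and $\xi_i$ is stable for all $i\in B$.
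\end{Proposition}

The valuation is given by a generating sequence in which each relation defines a later generator. This follows the pattern of MacLane's key polynomials \cite{M}, of the generating sequences in \cite{S}, \cite{CV} and \cite{K}, and of Teissier's overweight deformations \cite{T1}, \cite{T2}. We also use the known fact that in characteristic $p$, binomials which span a sublattice of index $p$ can define a nonreduced structure on a monomial curve (\cite{Mo}, \cite{ES}, \cite{BMT}).

We arrange that the equations of such a structure have small degree, while its first nilpotent element has very large degree. Making these equations stable then forces a new denominator $p$ into the value group long before this denominator appears in $\Gamma$. We repeat this infinitely often in two independent sets of variables, out of phase with each other, so that at every stage a denominator is missing in one of them.

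\section{Toric modifications and value groups}\label{SecToric}

Theorems \ref{ThmA} and \ref{ThmB} follow from Proposition \ref{PropMain} and the next lemma.

\begin{Lemma}\label{LemToric} Suppose that $\xi_B$ uniformizes $\nu$. Then there is a minorant $\zeta$ of $\nu$ such that $\Phi_{\zeta}\subset\Phi_B$ and $\xi_i$ is stable for all $i\in B$.
\end{Lemma}

\begin{proof} Let $S$ be the local ring of the strict transform, and let $y_1,\ldots,y_r$ be the coordinates which lie in $m_S$. For $\gamma\in\RR$, let $I_{\gamma}$ be the ideal of $S$ generated by the monomials in $y_1,\ldots,y_r$ of value at least $\gamma$. Since $y_1,\ldots,y_r$ are part of a regular system of parameters, the graded ring of this filtration is a polynomial ring over the domain $S/(y_1,\ldots,y_r)$. Thus
$$
\zeta(f)=\max\{\gamma\mid f\in I_{\gamma}\}
$$
defines a valuation, and $\zeta\le\nu$ on $S$. Its value group is generated by $\nu(y_1),\ldots,\nu(y_r)$, which are in $\Phi_B$. For $i\in B$, $\xi_i$ is a unit of $S$ times a monomial in $y_1,\ldots,y_r$, so it is stable. Finally, $\zeta$ dominates $R$ since $\xi_B$ generates $m_R$.
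\end{proof}

The proof applies equally to the local ring of the normalization of the strict transform. Thus the theorems remain true if we normalize after the toric modification.

\section{Tame and wild systems}\label{SecSys}

For the rest of the paper we fix $k$, $p$ and $\kappa$. We set $a=2p-1$, and choose a multiple $\rho$ of $8pa^3$ with $\rho\ge 8\kappa$ and an odd integer $n$ such that
\begin{equation}\label{eqn}
\frac{\rho^{12}}{48a}\le n\le\frac{\rho^{12}}{24a}.
\end{equation}
We have that $a\ge p+1$, $\rho\ge 96a$ and $p$ divides $a^n+1$. By a semivaluation we will mean a valuation with values in $\RR_{\ge 0}\cup\{\infty\}$, trivial on $k$, which may take the value $\infty$ on nonzero elements.

We define two systems $F_1,\ldots,F_{n+1}$ of polynomials in $k[T,X_1,\ldots,X_{n+1}]$. In both of them,
$$
F_1=X_1^a-T^{a+1}\quad\mbox{and}\quad F_i=X_i^a-X_{i-1}T^{a-1}\mbox{ for }2\le i\le n.
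$$
The last polynomial is
$$
F_{n+1}=\left\{\begin{array}{ll}
X_{n+1}^a-X_nT^{a-1}&\mbox{ in the {\it tame} system,}\\
X_{n+1}^p-X_nT^{p-1}(T+X_n)&\mbox{ in the {\it wild} system.}
\end{array}\right.
$$
We have that $F_i\equiv X_i^{d_i}\bmod T$, where $d_i$ is $a$ or $p$. Let $r=d_1\cdots d_{n+1}$, so that $r=a^{n+1}$ in the tame case and $r=pa^n$ in the wild case. The $r$ monomials $X_1^{\alpha_1}\cdots X_{n+1}^{\alpha_{n+1}}$ with $0\le\alpha_i<d_i$ will be called reduced.

Define weights by $\wt(T)=1$ and $\wt(X_i)=1+a^{-i}$, except that in the wild case
$$
\wt(X_{n+1})=1+\frac{a^n+1}{pa^n}.
$$
Then $1<\wt(X_i)<2$ for all $i$. In the tame case, the weights of the reduced monomials represent each class of $r^{-1}\ZZ/\ZZ$ once. In the wild case, all weights are in $a^{-n}\ZZ$. Each class of $a^{-n}\ZZ/\ZZ$ is then represented by exactly $p$ reduced monomials, one for each exponent of $X_{n+1}$.

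\begin{Lemma}\label{LemLong} Suppose that $M$ and $M'$ are distinct reduced monomials of the wild system such that $\wt(M)\equiv\wt(M')\bmod\ZZ$. Then $\max\{\wt(M),\wt(M')\}\ge n/2$.
\end{Lemma}

\begin{proof} Write $M/M'=X_1^{\delta_1}\cdots X_n^{\delta_n}X_{n+1}^{l}$. We have that $|\delta_i|<a$ and $0<|l|<p$. Multiplying the congruence by $pa^n$, we obtain
$$
l+p\sum_{i=1}^n\delta_ia^{n-i}\equiv 0\bmod a^n.
$$
Thus there are integers $c_0=l,c_1,\ldots,c_n$ such that
$$
ac_{m+1}=c_m+p\delta_{n-m}\mbox{ for }0\le m<n.
$$
By induction, $p$ does not divide $c_m$ and $|c_m|<p$ for all $m$. If $\delta_{n-m}=0$ then $|c_m|=a|c_{m+1}|\ge a>p$, which is impossible. Hence all $\delta_i$ are nonzero, and so $\wt(M)+\wt(M')\ge\deg(M)+\deg(M')\ge n$.
\end{proof}

We now associate to each system a set $\mathcal Q$ of $r$ polynomials, and to each $Q\in\mathcal Q$ a number $|Q|$. In the tame case, $\mathcal Q$ is the set of reduced monomials and $|Q|=\wt(Q)$.

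In the wild case, fix a class of $a^{-n}\ZZ/\ZZ$. Let $M_0,\ldots,M_{p-1}$ be the reduced monomials in this class, ordered by nondecreasing weight, and let $l_m$ be the exponent of $X_{n+1}$ in $M_m$. The $l_m$ are distinct modulo $p$, so for each $h<p$ the matrix $\left(\binom{l_m}{i}\right)_{0\le i,m\le h}$ is invertible over $k$ by the Vandermonde formula. Thus there are $c_{h,m}\in k$ with $c_{h,h}=1$ such that
\begin{equation}\label{eqVan}
\sum_{m=0}^hc_{h,m}(1+Z)^{l_m}\mbox{ has order exactly $h$ in $Z$.}
\end{equation}
For $0\le h<p$, define
$$
Q_h=\sum_{m=0}^hc_{h,m}T^{\wt(M_h)-\wt(M_m)}M_m\quad\mbox{and}\quad |Q_h|=\wt(M_h)+\frac{h}{pa^n}.
$$
Let $\mathcal Q$ consist of the $Q_h$ for all classes. We will call the $Q_h$ with $h\ge 1$ {\it exceptional}. The other members of $\mathcal Q$ are monomials. By Lemma \ref{LemLong}, and since the reduced monomials have degree at most $n(a-1)+p-1$, we have that
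\begin{equation}\label{eqExc}
n/2\le|Q|\le 2an\mbox{ if $Q$ is exceptional.}
\end{equation}
All monomials of an exceptional $Q$ have the same weight, which is larger than $|Q|-1$. Thus
\begin{equation}\label{eqDeg}
\mbox{these monomials have weight at least $|Q|/2$ and degree at least $|Q|/4\ge 2$.}
\end{equation}

In both cases the numbers $|Q|$ represent each class of $r^{-1}\ZZ/\ZZ$ exactly once. Further, $1\in\mathcal Q$, the other members of $\mathcal Q$ have no constant term, and $\mathcal Q$ reduces modulo $T$ to a basis of the span of the reduced monomials.

\begin{Lemma}\label{LemSys} Suppose that $\zeta$ is a semivaluation of a $k$-algebra which contains elements $t$ and $x=(x_1,\ldots,x_{n+1})$. Let $\theta=\min_i\zeta(x_i)$ and $\theta'=\min_i\zeta(F_i(t,x))$, for either of the two systems.
\begin{enumerate}
\item[1)] If $\theta<\zeta(t)$, then $\theta'\le a\theta$.
\item[2)] Suppose that $\lambda=\zeta(t)$ is positive and finite and $\theta'>(a+2)\lambda$. Then $\zeta(x_i)=\lambda\,\wt(X_i)$ for all $i$, and $\zeta(Q(t,x))=\lambda|Q|$ for all $Q\in\mathcal Q$.
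\end{enumerate}
\end{Lemma}

\begin{proof} Every monomial of $F_i-X_i^{d_i}$ has degree at least $d_i$ and is divisible by $T$. Thus if $\zeta(x_i)=\theta<\zeta(t)$, then $\zeta(F_i(t,x))=d_i\theta\le a\theta$. This proves 1).

To prove 2), we may assume that $\zeta$ is a valuation of a field. Write $f\approx g$ if $\zeta(f/g-1)>\lambda$. This is an equivalence relation which is compatible with products. Let $\mu_i=x_i^{d_i}-F_i(t,x)$. By induction on $i$, we have that
$$
\zeta(\mu_i)=d_i\lambda\,\wt(X_i)\le(a+1)\lambda,\quad x_i^{d_i}\approx\mu_i\quad\mbox{and}\quad\zeta(x_i)=\lambda\,\wt(X_i).
$$
This completes the proof in the tame case.

Suppose that the system is wild. We have that $(x_1/t)^a\approx t$ and $(x_i/t)^a\approx x_{i-1}/t$ for $2\le i\le n$. Let $v=x_n/t$. Then
$$
\zeta(v)=\lambda a^{-n},\quad t\approx v^{a^n}\quad\mbox{and}\quad x_i\approx v^{a^n\wt(X_i)}\mbox{ for }i\le n.
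$$
Let $u=x_{n+1}/(tv^{(a^n+1)/p})$. Since $(x_{n+1}/t)^p\approx vt(1+v)$, we have that $u^p\approx 1+v$. As the characteristic is $p$, this gives $\zeta((u-1)^p-v)>\lambda$, so that
$$
\zeta(u-1)=\frac{\lambda}{pa^n}.
$$
If $M$ is a monomial in which $X_{n+1}$ has exponent $l$, then $M(t,x)\approx v^{a^n\wt(M)}u^l$. Thus
$$
Q_h(t,x)=v^{a^n\wt(M_h)}\left(\sum_{m=0}^hc_{h,m}u^{l_m}+\varepsilon\right)
$$
with $\zeta(\varepsilon)>\lambda$. By (\ref{eqVan}), the sum has value $h\lambda/(pa^n)<\lambda$, and so $\zeta(Q_h(t,x))=\lambda|Q_h|$.
\end{proof}

\section{Construction of the valuation}\label{SecVal}

For $j\ge 0$, we will use the wild system at stage $j$ if $12$ divides $j$, and the tame system otherwise. We write $F_{j,i}$, $\wt_j$, $r_j$ and $\mathcal Q_j$ for the data of the system at stage $j$. Fix a polynomial $G$ of the form $Q_1$ in the wild system, so that $pa^n|G|$ is an integer prime to $p$.

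Let $A=k[[\tau,x_{0,1},\ldots,x_{0,n+1}]]$. We inductively define elements $t_j$ and $x_j=(x_{j,1},\ldots,x_{j,n+1})$ of $A$ and numbers $\lambda_j$, starting with $t_0=\tau$ and $\lambda_0=1$. Once $t_j$, $x_j$ and $\lambda_j$ are defined, we set
$$
x_{j+1,i}=F_{j,i}(t_j,x_j),
$$
and assign to $x_{j,i}$ and to $Q(t_j,x_j)$, for $Q\in\mathcal Q_j$, the {\it expected values}
$$
\|x_{j,i}\|=\lambda_j\wt_j(X_i)\quad\mbox{and}\quad\|Q(t_j,x_j)\|=\lambda_j|Q|.
$$
If stage $j$ is tame, let $x_j^*=x_{j,n+1}$. If it is wild, let $x_j^*=x_{j,n}$ and $g_j=G(t_j,x_j)$. For $j\ge 1$ define
$$
\begin{array}{lll}
t_j=\tau^{b_j}x_{j-1}^*,&\lambda_j=b_j+\|x_{j-1}^*\|&\mbox{ if stage $j$ is tame,}\\
t_j=\tau^{b_j}x_{j-1}^*g_{j-12},&\lambda_j=b_j+\|x_{j-1}^*\|+\|g_{j-12}\|&\mbox{ if stage $j$ is wild,}
\end{array}
$$
where $b_j$ is the integer such that $\rho^j\le\lambda_j<\rho^j+1$. By (\ref{eqn}) and (\ref{eqExc}), we have that
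\begin{equation}\label{eqSize}
\rho^j<\|x_{j,i}\|<4\rho^j,\quad\mbox{and}\quad\rho^{j+11}\le\|Q(t_j,x_j)\|\le\rho^{j+12}/6\mbox{ if $Q$ is exceptional.}
\end{equation}
It follows that $b_j\ge\rho^j/2$. In particular, $t_j\in A$. We set $b_0=1$.

Let $\ZZ_{(p)}$ be the localization of $\ZZ$ at $p$, and let ${\rm ord}_p$ be the $p$-adic order.

\begin{Lemma}\label{LemArith} The expected values are in $\ZZ[\frac{1}{ap}]$ and have the following properties.
\begin{enumerate}
\item[1)] Suppose that $j=12h$. Then ${\rm ord}_p\|g_j\|=-h-1$. The numbers $\|x_{m,i}\|$ with $m<j+12$, and the numbers $\|Q(t_m,x_m)\|$ with $m<j$, are in $p^{-h}\ZZ_{(p)}$.
\item[2)] For every $J$, the sums $\sum_{j<J}\lambda_j|P_j|$, for the different choices of $P_j\in\mathcal Q_j$, are distinct modulo $\ZZ$.
\end{enumerate}
\end{Lemma}

\begin{proof} Let $e_j=r_0\cdots r_{j-1}$. By induction, $e_j\lambda_j$ is an integer and the expected values at stage $j$ are in $e_{j+1}^{-1}\ZZ$.

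We prove 1), together with the equality ${\rm ord}_p(\lambda_{12h})=-h$, by induction on $h$. Suppose that this equality holds, and let $j=12h$. Then ${\rm ord}_p\|g_j\|=-h-1$. Since ${\rm ord}_p(e_j)=h$, the expected values at the stages before $j$ are in $p^{-h}\ZZ_{(p)}$. All weights are in $\ZZ_{(p)}$, so $\lambda_m$ and $\|x_{m,i}\|$ are in $p^{-h}\ZZ_{(p)}$ for $j\le m<j+12$. The formula for $\lambda_{j+12}$ now shows that ${\rm ord}_p(\lambda_{j+12})=-h-1$.

We next show that $e_j\lambda_j$ is prime to $a$. If this is true for $j$, then $e_{j+1}\|x_j^*\|$ is prime to $a$, since it is the product of $e_j\lambda_j$ with $a^{n+1}+1$ or with $p(a^n+1)$. The other terms of $e_{j+1}\lambda_{j+1}$ are divisible by $a$, so it is true for $j+1$. With the previous paragraph, we conclude that $e_j\lambda_j$ is prime to $r_j$ for all $j$.

Suppose that two of the sums in 2) are congruent modulo $\ZZ$, and that $j$ is the last stage at which the choices $P_j$ and $P_j'$ differ. Then $e_j\lambda_j(|P_j|-|P_j'|)$ is an integer, and so $|P_j|-|P_j'|$ is an integer. This is impossible.
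\end{proof}

For a semivaluation $\zeta$ of $A$ such that $\zeta(\tau)=1$, let
$$
\theta_j=\theta_j(\zeta)=\min_i\zeta(x_{j,i}).
$$

\begin{Lemma}\label{LemStab} Suppose that $\zeta$ is a semivaluation of $A$ such that $\zeta(\tau)=1$.
\begin{enumerate}
\item[1)] If $\theta_j<\rho^j/2$, then $\theta_{j+m}\le a^m\theta_j<\rho^{j+m}/2$ for all $m\ge 0$.
\item[2)] If $\theta_J\ge\rho^J/2$, then for all $j<J$ we have that $\zeta(t_j)=\lambda_j$, and $\zeta$ takes the expected values on the $x_{j,i}$ and on the $Q(t_j,x_j)$ with $Q\in\mathcal Q_j$.
\end{enumerate}
\end{Lemma}

\begin{proof} We have that $\zeta(t_j)\ge b_j\ge\rho^j/2$ for all $j$. Thus 1) follows by induction from 1) of Lemma \ref{LemSys}.

Suppose that $\theta_J\ge\rho^J/2$. Then by 1), for all $j<J$ we have that
$$
\theta_{j+1}\ge\rho^{j+1}/2>(a+2)\lambda_j.
$$
If 2) holds at the stages before $j$, then $\zeta(t_j)=\lambda_j$ by the definition of $t_j$, and so 2) holds at stage $j$ by 2) of Lemma \ref{LemSys}.
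\end{proof}

We now take two copies $A_1$ and $A_2$ of $A$. We denote the elements of $A_s$ by $\tau_s$, $t_j^{(s)}$, $x_{j,i}^{(s)}$ and $g_j^{(s)}$. Let $R_0$ be the power series ring over $k$ in the variables
$$
\tau_s,\quad x_{0,i}^{(s)},\quad w_{s,i}\qquad(s=1,2\mbox{ and }1\le i\le n+1).
$$
The variables $w_{s,i}$ will only be needed in Section \ref{SecArb}. Choose real numbers
$$
\omega_1=1,\quad\rho^6<\omega_2<\rho^7\quad\mbox{and}\quad 1<\epsilon_{s,i}<2
$$
which are linearly independent over $\QQ$. A {\it standard product} is an element
$$
M=\prod_{s=1}^2\left(\tau_s^{m_s}\prod_iw_{s,i}^{m_{s,i}}\prod_{j\ge 0}P_{s,j}(t_j^{(s)},x_j^{(s)})\right)
$$
where $m_s,m_{s,i}\ge 0$, $P_{s,j}\in\mathcal Q_j$ and $P_{s,j}=1$ for almost all $j$. Let
$$
\|M\|=\sum_{s=1}^2\left(\omega_s\Big(m_s+\sum_j\lambda_j|P_{s,j}|\Big)+\sum_im_{s,i}\epsilon_{s,i}\right).
$$
The numbers $\|M\|$ are distinct by Lemma \ref{LemArith}, and only finitely many of them lie below any given bound.

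\begin{Proposition}\label{PropVal} Every $f\in R_0$ has a unique expansion as a convergent sum $f=\sum c_MM$ over the standard products, with $c_M\in k$. The formula
$$
\nu(f)=\min\{\|M\|\mid c_M\ne 0\}
$$
defines a rational valuation which dominates $R_0$. We have that $\nu(t_j^{(s)})=\omega_s\lambda_j$ and $\nu(x_{j,i}^{(s)})=\omega_s\|x_{j,i}\|$.
\end{Proposition}

\begin{proof} In $A$ we have that $t_j\equiv 0$ and $x_{j+1,i}\equiv x_{j,i}^{d_i}$ modulo $\tau$, where $d_i$ is the exponent at stage $j$. Thus the products of one reduced monomial in each of $x_0,\ldots,x_{J-1}$ are, modulo $\tau$, exactly the monomials of $k[x_0]$ which are not in the monomial ideal $I_J$ generated by the classes of the $x_{J,i}$. It follows that the classes of the products $\prod_jP_j(t_j,x_j)$ form a basis of $k[x_0]$, and those with $P_j\ne 1$ for some $j\ge J$ form a basis of $I_J$.

The $I_J$ define the adic topology of $k[[x_0]]$. Hence every element of $R_0/(\tau_s,w_{s,i})$ is uniquely a convergent combination of the classes of the standard products with all $m_s=m_{s,i}=0$. The standard products tend to zero in $R_0$, since $t_j$ and the $x_{j,i}$ are in $m_A^{2^j}$. The first statement now follows by successive approximation modulo the powers of the ideal generated by the variables $\tau_s$ and $w_{s,i}$.

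For each $J$, the ring $A/(x_{J,1},\ldots,x_{J,n+1})$ has dimension one, and $\tau$ is a parameter. The normalization of one of its branches gives a local homomorphism $A\rightarrow k[[u]]$ which kills the $x_{J,i}$ but not $\tau$. Applying it to $A_1$ and $A_2$, we obtain a homomorphism $R_0\rightarrow k[[u_1,u_2,w_{s,i}]]$. Composing with a monomial valuation, we have a semivaluation $\nu_J$ of $R_0$ which is positive on $m_{R_0}$, such that
$$
\nu_J(\tau_s)=\omega_s,\quad\nu_J(w_{s,i})=\epsilon_{s,i}\quad\mbox{and}\quad\nu_J(x_{J,i}^{(s)})=\infty.
$$
By Lemma \ref{LemStab}, $\nu_J(M)=\|M\|$ if $M$ only involves stages $j<J$. Every other standard product is in the ideal generated by the $x_{J,i}^{(s)}$ and the $t_j^{(s)}$ with $j\ge J$. For these we have that $\nu_J(M)\ge\rho^J/2$ and $\|M\|\ge\rho^J$.

Thus $\nu_J(f)=\nu(f)$ whenever $\nu(f)<\rho^J/2$. Since $J$ is arbitrary, $\nu$ is a valuation, and the last statement follows from Lemma \ref{LemStab}. The valuation is rational since the $\|M\|$ are distinct.
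\end{proof}

Let $c=\rho^{12}$. Choose a prime $\ell$ which does not divide $ap$, and let
$$
R_1=R_0[z]/(z^{\ell}-\tau_1^{\ell c+1}).
$$
The number $c+\frac{1}{\ell}$ has order $\ell$ modulo the value group of $R_0$. Thus $R_1$ is a domain, and $\nu$ extends uniquely to a rational valuation of $R_1$, with $\nu(z)=c+\frac{1}{\ell}$. Proposition \ref{PropVal} holds for $R_1$ if we allow a factor $z^m$ with $0\le m<\ell$ in the standard products.

From now on, $R$ will be $R_0$ or $R_1$. Let $\mathcal U$ be the set consisting of the $\tau_s$, the $w_{s,i}$, the $x_{j,i}^{(s)}$, the {\it exceptional elements} $Q(t_j^{(s)},x_j^{(s)})$ where $Q\in\mathcal Q_j$ is exceptional, and $z$ if $R=R_1$. Every standard product is a monomial in $\mathcal U$, so the values of the elements of $\mathcal U$ generate $\Gamma$. The smallest positive element of $\Gamma$ is $\nu(\tau_1)=1$.

\section{Stability implies ramification}\label{SecRam}

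For a real number $\gamma\ge c$ and $s=1,2$, define the integer $q_s=q_s(\gamma)$ by
\begin{equation}\label{eqq}
\rho^{q_s}\le\gamma/\omega_s<\rho^{q_s+1}.
\end{equation}
We have that $q_1\ge 12$, and that $q_1-q_2$ is $6$ or $7$. If $\zeta$ is a minorant of $\nu$ for which $\tau_s$ is stable, then Lemma \ref{LemStab} applies to the restriction of $\zeta/\omega_s$ to $A_s$. We write
$$
\theta_j^{(s)}=\min_i\zeta(x_{j,i}^{(s)})/\omega_s.
$$

\begin{Proposition}\label{PropRam} Suppose that $\gamma\ge c$ and $\zeta$ is a minorant of $\nu$ for which $\tau_1$ and $\tau_2$ are stable. Further suppose that
\begin{equation}\label{eqDeep}
\theta_{q_s-3}^{(s)}\ge\rho^{q_s-3}/2\mbox{ for }s=1,2.
\end{equation}
Then $\Phi_{\zeta}$ is not contained in the group generated by $\{\beta\in\Gamma\mid\beta\le\gamma\}$.
\end{Proposition}

\begin{proof} If $q_1$ is congruent to one of $11,0,1,2,3$ modulo 12, then $q_2$ is congruent to one of $4,\ldots,9$. Thus there exist $s$ and $j=12h\ge 0$ such that
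$$
j+4\le q_s\le j+10.
$$
Since $j<q_s-3$, we have that $\zeta(g_j^{(s)})=\omega_s\|g_j\|$ by (\ref{eqDeep}) and Lemma \ref{LemStab}.

Let $\pi:\Phi_{\nu}\rightarrow\QQ$ be the coefficient of $\omega_s$ with respect to the independent numbers $\omega_1$, $\omega_2$ and $\epsilon_{s',i}$. By Lemma \ref{LemArith}, $\pi(\zeta(g_j^{(s)}))\not\in p^{-h}\ZZ_{(p)}$.

Suppose that $U\in\mathcal U$ and $\nu(U)\le\gamma$. Since $\gamma<\omega_s\rho^{j+11}$, we see from (\ref{eqSize}) that $U$ is not an exceptional element of $A_s$ of stage $j$ or later, and that $U$ is not one of the $x_{m,i}^{(s)}$ with $m\ge j+12$. Thus $\pi(\nu(U))\in p^{-h}\ZZ_{(p)}$ by Lemma \ref{LemArith}. (If $U=z$, this holds since $\ell\ne p$.) The proposition follows, since each $\beta\in\Gamma$ with $\beta\le\gamma$ is a sum of such values.
\end{proof}

We now begin the proof of Proposition \ref{PropMain}. Suppose that $\xi$ is a minimal generating sequence, $B$ is a finite set and $\zeta$ is a minorant of $\nu$ such that
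\begin{equation}\label{eqHyp}
\mbox{$\xi_B$ generates $m_R$, $\xi_i$ is stable for all $i\in B$, and $\Phi_{\zeta}\subset\Phi_B$.}
\end{equation}
Let $\gamma=\gamma(B)$, and suppose that $\gamma\ge c$ if $R=R_0$.

Since $m_R$ is generated by stable elements, we have that
\begin{equation}\label{eqOne}
\zeta(f)\ge 1\mbox{ for all }f\in m_R.
\end{equation}
Thus $\tau_1$ is stable. If $R=R_1$, it follows that $z$ is stable, and so $c+\frac{1}{\ell}\in\Phi_B$. The elements of $\Gamma$ which are less than $\nu(z)$ are values of elements of $R_0$, so we must have that $\gamma\ge\nu(z)$. Thus $\gamma\ge c$ in both cases.

By Proposition \ref{PropRam}, we will have a contradiction once we show that $\tau_2$ is stable and that (\ref{eqDeep}) holds. For $\kappa$-full sets we use the following lemma.

\begin{Lemma}\label{LemFull} Let assumptions be as in (\ref{eqHyp}). Suppose that $\gamma'\ge\rho^8$ and $B$ contains every $i$ such that $\gamma_i\le\gamma'$. Then every $f\in R$ with $\nu(f)\le\gamma'/(2\rho)$ is stable.
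\end{Lemma}

\begin{proof} Suppose not. Since $R$ is Noetherian and $\zeta$ dominates $R$, $\zeta$ takes only finitely many values on $R$ below any bound. Let $\eta$ be the smallest value of $\zeta$ on an unstable element, so that $\eta<\gamma'/(2\rho)$. An unstable product has an unstable factor. Hence
\begin{equation}\label{eqProd}
\mbox{if $f_1,f_2\in m_R$ and $\zeta(f_1f_2)\le\eta$, then $f_1f_2$ is stable.}
\end{equation}

Let $f$ be unstable with $\zeta(f)=\eta$. If $\nu(f)\le\gamma'$, then we can increase $\nu(f)$ by subtracting a scalar multiple of a monomial in $\xi_B$ of value $\nu(f)$. This monomial is stable and $\nu(f)>\eta$, so $\zeta(f)$ is unchanged. After finitely many steps we have that $\zeta(f)=\eta$ and $\nu(f)>\gamma'$.

The expansion of $f$ then contains a standard product $U$ with $\zeta(U)\le\eta$ and $\nu(U)>\gamma'$. This element is unstable, so $U\in\mathcal U$ by (\ref{eqProd}). It is not a variable of $R_0$, since these have values less than $\rho^8$, and it is not $z$, which is stable. Thus for some $s$ and $j$, $U$ is either $x_{j+1,i}^{(s)}$ or an exceptional element of stage $j$.

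In both cases $U$ is a linear combination of monomials of degree at least two in $t_j^{(s)}$ and $x_j^{(s)}$, and each of these monomials has value at least $\nu(U)/(2\rho)$. In the first case this is because their values are at least $2\omega_s\rho^j$, while $\nu(U)<4\omega_s\rho^{j+1}$. In the second case it follows from (\ref{eqDeg}).

One of these monomials $M$ satisfies $\zeta(M)\le\eta$. By (\ref{eqProd}) it is stable, so that
$$
\eta\ge\nu(M)>\gamma'/(2\rho),
$$
a contradiction.
\end{proof}

Suppose that $B$ is $\kappa$-full. Lemma \ref{LemFull} applies with $\gamma'=\gamma/\kappa\ge 8\gamma/\rho$, so every element of value at most $4\gamma/\rho^2$ is stable. This includes $\tau_2$. By (\ref{eqSize}) and (\ref{eqq}), it also includes the $x_{q_s-3,i}^{(s)}$, and so (\ref{eqDeep}) holds. This proves Proposition \ref{PropMain} for $\kappa$-full sets, and hence 1) of Theorems \ref{ThmA} and \ref{ThmB}.

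\section{Arbitrary finite sets of generators}\label{SecArb}

In this section we construct the sequence $\xi^*$. We add terms of higher value to the generators in such a way that the stability of a single generator implies (\ref{eqDeep}). For $\gamma\ge c$, let
$$
\Psi_{\gamma}=\sum_{s=1}^2\sum_{i=1}^{n+1}w_{s,i}\left(x_{q_s(\gamma),i}^{(s)}\right)^{\rho}.
$$
By (\ref{eqSize}) and (\ref{eqq}), we have that $\nu(\Psi_{\gamma})>\gamma$. Each minimal generator $\gamma_m$ of $\Gamma$ is the value of some $U_m\in\mathcal U$. Define
$$
\xi_m^*=\left\{\begin{array}{ll}
U_m&\mbox{ if }\gamma_m<c,\\
U_m+\Psi_{\gamma_m}&\mbox{ if }\gamma_m\ge c.
\end{array}\right.
$$
Then $\xi^*$ is a minimal generating sequence.

Suppose that (\ref{eqHyp}) holds with $\xi=\xi^*$. As in Section \ref{SecRam}, we have that $\gamma=\gamma(B)\ge c$. The $\Psi_{\gamma_m}$ are in $m_R^2$, and so are the elements of $\mathcal U$ other than the variables of $R_0$ and $z$. The variables of $R_0$ have values less than $c$. Since $\xi_B^*$ generates $m_R$, it must therefore contain all variables of $R_0$. In particular, the $\tau_s$ and the $w_{s,i}$ are stable.

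Write $\Psi=\Psi_{\gamma}$ and $q_s=q_s(\gamma)$, and let $U+\Psi$ be the element of $\xi_B^*$ of value $\gamma$. Then
\begin{equation}\label{eqTop}
\zeta(U+\Psi)=\gamma=\nu(U).
\end{equation}

The coefficients of the $\epsilon_{s,i}$ in an element of $\Phi_{\nu}$ are integers, and $\Phi_{\zeta}\subset\Phi_{\nu}$. Consider the value under $\zeta$ of the term of $\Psi$ with index $(s,i)$. In it, the coefficient of $\epsilon_{s,i}$ is congruent to 1 modulo $\rho$, and the coefficients of the other $\epsilon_{s',i'}$ are divisible by $\rho$. Thus the terms of $\Psi$ have distinct values. Since $ap$ divides $\rho$ and $\epsilon_{s,i}<2$, we obtain
\begin{equation}\label{eqPsi}
\zeta(\Psi)\not\in a\Phi_{\nu}\cup p\Phi_{\nu}\quad\mbox{and}\quad\zeta(\Psi)<2+\rho\,\omega_s\theta_{q_s}^{(s)}\mbox{ for }s=1,2.
\end{equation}

\begin{Lemma}\label{LemTop} With the above assumptions, $\zeta(U)\ge\gamma/(8\rho)$.
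\end{Lemma}

\begin{proof} Since $\gamma\ge c$, $U$ is not a variable of $R_0$. If $U=z$ then $U$ is stable, and we are done.

Suppose that $U=x_{j+1,i}^{(s)}$. Then $U=(x_{j,i}^{(s)})^d-\mu$, where $d$ is $a$ or $p$ and $t_j^{(s)}$ divides $\mu$. By (\ref{eqSize}),
$$
\zeta(\mu)\ge\omega_s\rho^j/2>\gamma/(8\rho).
$$
If $\zeta(U)<\gamma/(8\rho)$, then $\zeta(U)=d\,\zeta(x_{j,i}^{(s)})\in d\Phi_{\nu}$. Thus $\zeta(U)\ne\zeta(\Psi)$ by (\ref{eqPsi}), and so $\zeta(U+\Psi)\le\zeta(U)<\gamma$, contradicting (\ref{eqTop}).

Finally, suppose that $U$ is an exceptional element of $A_s$ of stage $j$. Let $\theta=\theta_j^{(s)}$ and $m=q_s-j$, so that $m\ge 11$ by (\ref{eqSize}). By (\ref{eqDeg}), $U$ is a linear combination of monomials in $t_j^{(s)}$ and $x_j^{(s)}$ of degree at least
$$
\frac{\gamma}{8\omega_s\rho^j}\ge\frac{\rho^m}{8}.
$$
Recall that $\zeta(t_j^{(s)})\ge\omega_s\rho^j/2$. If $\theta\ge\rho^j/2$, it follows that $\zeta(U)\ge\gamma/16$, and we are done.

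Suppose that $\theta<\rho^j/2$. Then $\zeta(U)\ge\omega_s\theta\rho^m/8$. We have that $\theta_{q_s}^{(s)}\le a^m\theta$ by Lemma \ref{LemStab}, and that $\omega_s\theta\ge 1$ by (\ref{eqOne}). Thus (\ref{eqPsi}) gives
$$
\zeta(\Psi)<(2+\rho a^m)\omega_s\theta\le\frac{\rho^m}{8}\omega_s\theta\le\zeta(U)\le\gamma.
$$
Hence $\zeta(U+\Psi)=\zeta(\Psi)<\gamma$, again contradicting (\ref{eqTop}).
\end{proof}

By (\ref{eqTop}) and Lemma \ref{LemTop}, we have that $\zeta(\Psi)\ge\gamma/(8\rho)$. Since $\gamma\ge 32\rho$, it follows from (\ref{eqPsi}) and (\ref{eqq}) that
$$
\theta_{q_s}^{(s)}>\frac{\gamma}{16\rho^2\omega_s}\ge\frac{\rho^{q_s-2}}{16}\mbox{ for }s=1,2.
$$
If $\theta_{q_s-3}^{(s)}<\rho^{q_s-3}/2$, then Lemma \ref{LemStab} and the inequality $\rho\ge 8a^3$ give
$$
\theta_{q_s}^{(s)}<\frac{a^3\rho^{q_s-3}}{2}\le\frac{\rho^{q_s-2}}{16},
$$
which is impossible. Thus (\ref{eqDeep}) holds, and Proposition \ref{PropRam} contradicts the inclusion $\Phi_{\zeta}\subset\Phi_B$. This finishes the proof of Proposition \ref{PropMain}, and with it the proofs of Theorems \ref{ThmA} and \ref{ThmB}.

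\begin{thebibliography}{99}

\bibitem{BMT} M. Barile, M. Morales and A. Thoma, Set-theoretic complete intersections on binomials, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{CV} S.D. Cutkosky and Pham An Vinh, Valuation semigroups of two-dimensional local rings, Proc. London Math. Soc. 108 (2014).

\bibitem{ES} D. Eisenbud and B. Sturmfels, Binomial ideals, Duke Math. J. 84 (1996).

\bibitem{FGM} A.B. de Felipe, P.D. Gonz\'alez P\'erez and H. Mourtada, Resolving singularities of curves with one toric morphism, Math. Ann. 387 (2023).

\bibitem{GT} R. Goldin and B. Teissier, Resolving singularities of plane analytic branches with one toric morphism, in Resolution of Singularities, Progr. Math. 181, Birkh\"auser, 2000.

\bibitem{G} P.D. Gonz\'alez P\'erez, Toric embedded resolutions of quasi-ordinary hypersurface singularities, Ann. Inst. Fourier 53 (2003).

\bibitem{K} O. Kashcheyeva, Constructing examples of semigroups of valuations, J. Pure Appl. Algebra 220 (2016).

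\bibitem{M} S. MacLane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936).

\bibitem{Mo} T.T. Moh, Set-theoretic complete intersections, Proc. Amer. Math. Soc. 94 (1985).

\bibitem{MS} H. Mourtada and B. Schober, Teissier singularities, arXiv:2502.01239.

\bibitem{PS} A. Perry and S. Schreieder, Resolution of singularities in large characteristic, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{S} M. Spivakovsky, Valuations in function fields of surfaces, Amer. J. Math. 112 (1990).

\bibitem{T1} B. Teissier, Valuations, deformations, and toric geometry, in Valuation Theory and its Applications II, Fields Inst. Commun. 33, Amer. Math. Soc., 2003, arXiv:math/0303200.

\bibitem{T2} B. Teissier, Overweight deformations of affine toric varieties and local uniformization, in Valuation Theory in Interaction, Eur. Math. Soc., 2014, arXiv:1401.5204.

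\bibitem{Te} J. Tevelev, On a question of B. Teissier, Collect. Math. 65 (2014).

\end{thebibliography}

\end{document}
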